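\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage{parskip}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\bE{\mathbb{E}}
\def\bF{\mathbb{F}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cH{\mathcal{H}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\e{\varepsilon}
\def\div{\operatorname{div}}
\def\osc{\operatorname*{osc}}

\begin{document}

\title[Wellposedness and non-uniqueness for a nonlocal diffusion]{Wellposedness and non-uniqueness for a nonlocal diffusion of image processing with discontinuous data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fractional regularization of the Perona--Malik equation is studied for every order $\e\in(0,1)$ and in every dimension. Local wellposedness is proved for piecewise smooth data with arbitrary nonvanishing jumps across a Lipschitz partition, and the corresponding piecewise constant states are shown to be stable. Weak solutions with a given edge set are unique if and only if $\e\le 1/2$; for $\e>1/2$ a zero flux condition restores uniqueness. If the edge set is not prescribed, uniqueness fails for every $\e$ and every nonconstant smooth datum.
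\end{abstract}
\maketitle

\section{\bf Introduction}

The diffusion of Perona and Malik \cite{PM} is designed to remove noise from an image while keeping its edges. It is ill-posed \cite{Kic}, and many regularizations have been suggested. That of Guidotti and Lambers \cite{GL} replaces the gradient in the diffusivity by a derivative of order $1-\e$. The resulting equation is locally well-posed for smooth data \cite{G09}; see \cite{G12} for global smooth solutions of a one-dimensional variant. Piecewise constant functions remain equilibria, because the diffusivity vanishes like $d^{2-2\e}$ at distance $d$ from a jump. This degeneration is also the obstacle to a theory for discontinuous data. Guidotti \cite{G16} showed that, for $\e>1/2$, the linear equation with frozen diffusivity is compatible with three different flows. To our knowledge, the only treatment of the nonlinear problem with such data is that of Guidotti and Shao \cite{GS}. They consider dimensions $N\le2$ and data $H+w_0$, where $H$ is piecewise constant with a $C^3$ jump set $\Gamma$ and $w_0$ vanishes on $\Gamma$. They state local wellposedness for $\e\ne1/2$ and stability of $H$ for $\e$ close to $1$ (at best $\e>8/9$). They leave the general question of uniqueness open.

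Here these restrictions are removed. Local wellposedness and stability are proved for all $\e\in(0,1)$ and all $N$. The set $\Gamma$ may have corners and junctions, and the jump may vary along $\Gamma$ and in time. For stability, a bounded perturbation need only be small in $L^2$. The question of uniqueness is then answered in two parts. Among weak solutions with edge set $\Gamma$, uniqueness holds exactly when $\e\le1/2$. Among all weak solutions it fails for every $\e$, even for smooth data and under the energy equality, since a jump of size $\sqrt t$ can form along any regular level set of the datum.

It is necessary to let the jumps evolve. Remark \ref{R:GS} shows that a nonnegative perturbation immediately becomes positive on $\Gamma$, and that the solution does not return to $H$. The main theorems of \cite{GS}, as stated in the arXiv version, therefore need correction, and the proofs below do not use them.

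Zero flux conditions at jumps appear in \cite{Kic} and in the ``split'' flow of \cite{G16}, where the threshold $\e=1/2$ arises for the linear equation. Our linear estimates use the methods of Moser \cite{Mos} and Campanato \cite{Cam}. Harnack inequalities for degenerate equations of related type are known; see \cite{CS,Stu}. We prove the version needed here because it has to be uniform as the jump tends to zero.

Section 2 contains the functional setting and the linear estimates. Section 3 is devoted to local wellposedness, Section 4 to stability, and Section 5 to uniqueness and its failure. The main results are Theorems \ref{T:local}, \ref{T:global}, \ref{T:threshold} and \ref{T:nucleation}.

\subsection{Notations}
We write $\T=\R^N/(2\mathbb Z)^N$, $\|\cdot\|_p$ for the norm of $L^p(\T)$, and $[f]_{\theta,U}$ for the H\"older seminorm on $U$. For $u\in BV(\T)$ we write $Du=\nabla u\,dx+D^su$. Constants $c,C>0$ may depend on $N$, on the exponents, on the partition and, where it occurs, on $\Lambda$. The relation $A\sim B$ means $cB\le A\le CB$.

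\section{\bf Regularity in a Weighted H\"older Framework}

\subsection{The problem on the torus}
Let $N\ge1$ and $\e\in(0,1)$. Let $G$ be the kernel on $\T$ of the Fourier multiplier $|k|^{-\e}$, $k\neq0$. It is smooth away from $0$, and $G-c_\e|x|^{\e-N}$ is smooth near $0$ for some $c_\e>0$ \cite[Ch.~VII, Thm.~2.17]{SW}. The problem is
\begin{equation}\label{PDE}
 \partial_tu=\div(\alpha(u)\nabla u),\quad u(0)=u_0,\qquad \alpha(u)=\frac1{1+W(u)^2},
\end{equation}
where $W(u)=G*Du$ if $N=1$ and $W(u)=G*|Du|$ if $N\ge2$. For $N\le 2$ this is the equation of \cite{GS}, with $W(u)=\nabla^{1-\e}u$.

\begin{definition}
A \emph{weak solution} on $[0,T]$ is a function $u\in C([0,T];L^2)\cap L^\infty(0,T;BV)$ such that $u(0)=u_0$, $\alpha(u)|\nabla u|^2\in L^1(\T\times(0,T))$, and
\begin{equation}\label{weak}
 \iint\bigl(u\,\partial_t\varphi-\alpha(u)\nabla u\cdot\nabla\varphi\bigr)=0,\qquad \varphi\in C_c^\infty(\T\times(0,T)).
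\end{equation}
It satisfies the \emph{energy equality} if
$\|u(t)\|_2^2+2\int_0^t\!\int\alpha(u)|\nabla u|^2=\|u_0\|_2^2$ for all $t$, and the \emph{energy inequality} if this holds with $\le$.
\end{definition}

For all solutions constructed below and almost all $t$, either $D^su=0$, or $\alpha(u)$ is continuous and vanishes on the support of $D^su$. So the flux $\alpha(u)Du$ is unambiguous.

\subsection{Partitions and weighted function spaces}
Let $\Omega_1,\dots,\Omega_n$, $n\geq 2$, be disjoint connected open sets whose closures cover $\T$. We assume that each lies locally on one side of a Lipschitz graph. Put
$$
 \Omega=\bigcup_i\Omega_i,\quad \Gamma=\T\setminus\Omega,\quad d=\min\{\operatorname{dist}(\cdot,\Gamma),1/2\},\quad \cH=\cH^{N-1}|_\Gamma .
$$
For $y\in\Gamma$, $x\in\T$ and $r\le1$,
\begin{equation}\label{geom}
 \cH(B(y,r))\sim r^{N-1},\qquad |B(x,r)\cap\{d<s\}|\le Csr^{N-1}.
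\end{equation}
Let $K_R=(-R,R)^{N-1}\times(0,R)$. There is $R_0>0$, with $R_0^\e\le1/2$, such that every $y\in\partial\Omega_i$ has a one-sided neighborhood in $\Omega_i$ which is mapped onto $K_{R_0}$ by a rigid motion and a shear. These charts preserve volume, are uniformly bi-Lipschitz, send $y$ to $0$, and satisfy $d\sim x_N$. The set corresponding to $K_R$ is denoted by $K_R(y)$. It contains $\Omega_i\cap B(y,cR)$.

Fix any $\theta\in(0,\e)$. The letter $\gamma$ always denotes a number in $(0,1-\e)$. For $f$ defined on $\Omega$ and $B_x=B(x,d(x)/2)$, set
$$
 \langle f\rangle(x)=\sup_{B_x}|f|+d(x)^\theta[f]_{\theta,B_x},\qquad |f|_s=\sup_\Omega d^{-s}\langle f\rangle .
$$
Then $|fg|_{s+s'}\le|f|_s|g|_{s'}$. Define Banach spaces of locally Lipschitz functions on $\Omega$ by
$$
 \|u\|_{Z^\gamma}=\|u\|_\infty+\|d^{1-\gamma}\nabla u\|_\infty,\qquad
 \|u\|_{X^\gamma}=\|u\|_\infty+|\nabla u|_{\gamma-1}.
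$$
Integration of the gradient in the charts shows that $u\in Z^\gamma$ belongs to $C^\gamma(\overline\Omega_i)\cap W^{1,1}(\Omega_i)$ for each $i$, and that $\|u\|_\infty\le C(\|u\|_2+\|d^{1-\gamma}\nabla u\|_\infty)$. Thus $Z^\gamma\hookrightarrow BV$ and $D^su=[u]\nu\cH$, where $\nu$ is a unit normal and $[u]$ is the jump. We put
$$
 j(u)=\operatorname*{ess\,inf}_{\Gamma}|[u]| .
$$
By the Arzel\`a--Ascoli theorem, $X^\gamma$ embeds compactly in $Z^{\gamma/2}$. Hence, for every $\eta>0$,
\begin{equation}\label{Ehrling}
 \|u\|_{Z^{\gamma/2}}\le\eta\|u\|_{X^\gamma}+C_\eta\|u\|_2 .
\end{equation}
In particular, a curve that is bounded in $X^\gamma$ and continuous in $L^2$ is continuous in $Z^{\gamma/2}$.

\begin{definition}
A datum $u_0$ is \emph{admissible} if $u_0\in X^\gamma$ for some $\gamma$ and $j(u_0)>0$. A weak solution on $[0,T]$ \emph{has edge set} $\Gamma$ if it is bounded in some $Z^\gamma$ and $\inf_tj(u(t))>0$. Such a solution is \emph{insulated} if \eqref{weak} also holds with $\varphi\chi_{\Omega_i}$ in place of $\varphi$, for every $i$, the gradient being taken in $\Omega$.
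\end{definition}

Every piecewise $C^{1,\theta}$ function with $j>0$ is admissible. So are the data of \cite{GS}, if $\theta$ is small.

Let $V=\{v\in L^2\cap H^1_{\rm loc}(\Omega): d^{1-\e}\nabla v\in L^2\}$, and let $Pv$ be the function equal to $\fint_{\Omega_i}v$ on each $\Omega_i$.

\begin{lem}\label{L:V}
\begin{itemize}
\item[(i)] The functions $\sum_i\varphi_i\chi_{\Omega_i}$, $\varphi_i\in C^\infty(\T)$, are dense in $V$.
\item[(ii)] For some $q>2$, $\|v\|_{L^q(K_1)}\le C\|x_N^{1-\e}\nabla v\|_{L^2(K_1)}$ whenever $v$ vanishes near the closure of $\partial K_1\cap\{x_N>0\}$.
\item[(iii)] $\|v-Pv\|_2\le C\|d^{1-\e}\nabla v\|_2$ for $v\in V$.
\end{itemize}
\end{lem}
\begin{proof}
(i) Localize to a chart. The translates $v(\cdot+se_N)$ belong to $H^1$ and converge to $v$ as $s\downarrow0$, because the weight increases with $x_N$. Smooth functions are dense in $H^1(\Omega_i)$.

(ii) Take $s=\e/2$. Hardy's inequality gives
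$\|x_N^{-s}v\|_2\le C\|x_N^{1-s}\partial_Nv\|_2\le C\|x_N^{1-\e}\nabla v\|_2$.
The same quantity then bounds $x_Nv$ in $H^1_0(K_1)$, hence in some $L^{q_0}$ with $q_0>2$. Apply H\"older's inequality to $|v|=|x_N^{-s}v|^{1/(1+s)}|x_Nv|^{s/(1+s)}$.

(iii) By (ii), $V\hookrightarrow L^q$. Together with Rellich's theorem in the interior, this makes $V\hookrightarrow L^2$ compact. The usual argument by contradiction applies, since each $\Omega_i$ is connected.
\end{proof}

\subsection{The linear equation}
Let $a(x,t)$ be measurable and comparable to $d^{2-2\e}$, and let $d^{\e-1}F\in L^2(\Omega\times(0,T))$. By Lions' theorem \cite[Ch.~3]{LM}, for $u_0\in L^2$ the problem
\begin{equation}\label{lin}
 (\partial_tu,\varphi)+\int_\Omega(a\nabla u+F)\cdot\nabla\varphi=0\quad(\varphi\in V),\qquad u(0)=u_0,
\end{equation}
has a unique solution in $L^2(0,T;V)\cap H^1(0,T;V')\subset C([0,T];L^2)$, and
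\begin{equation}\label{energy}
 \|u(t)\|_2^2+\int_0^t\!\!\int a|\nabla u|^2\le\|u_0\|_2^2+\int_0^t\!\!\int|F|^2/a .
\end{equation}
If $F=0$, testing with $u$, $\chi_{\Omega_i}$ and $(\pm u-k)_+\chi_{\Omega_i}$ gives the energy equality, $Pu(t)=Pu_0$, and the maximum principle on each $\Omega_i$. Piecewise constant functions are then stationary solutions. By a \emph{(sub)solution} in $K_R(y)\times I$ we mean one of \eqref{lin} with $F=0$, for test functions that need not vanish on $\Gamma$.

Two classical interior estimates will be used. The first is Harnack's inequality \cite{Mos,Tru}. Consider a uniformly parabolic equation in divergence form with bounded measurable coefficients in $U\times(t_1,t_2]$, with $U$ connected. Let $C^\pm$ be compact subsets, with $C^-$ strictly earlier than $C^+$. Then nonnegative solutions satisfy $\sup_{C^-}h\le C\inf_{C^+}h$, and nonnegative supersolutions satisfy $\iint_{C^-}h\le C\inf_{C^+}h$.

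The second is the Schauder estimate for coefficients that are only measurable in time \cite{Lie,DZ}, which we state in scaled form. Let $x\in\Omega$, $r=d(x)$, $B=B(x,3r/4)$ and $\cP=B\times(t_0-\tau,t_0)$. Put $\|f\|_\cP=\sup_t(\sup_B|f|+r^\theta[f]_{\theta,B})$. If $a\ge\Lambda^{-1}r^2/\tau$ in $\cP$ and $\|a\|_\cP\le\Lambda r^2/\tau$, then weak solutions of $\partial_tu=\div(a\nabla u+F)$ in $\cP$ satisfy
\begin{equation}\label{Schauder}
 r\langle\nabla u(t_0)\rangle(x)\le C\inf_{k\in\R}\Bigl(\fint_\cP|u-k|^2\Bigr)^{1/2}+C\frac\tau r\|F\|_\cP .
\end{equation}
When $\cP$ reaches below $t=0$, we apply \eqref{Schauder} after setting $u=u_0$ and $F=-a\nabla u_0$ for $t<0$.

\begin{lem}\label{L:Harnack}
Let $y\in\partial\Omega_i$, $R\le R_0$, $\tau>0$ and $Q^\lambda=K_{\lambda R}(y)\times(t_0-\lambda^2\tau,t_0)$. Assume that
\begin{equation}\label{match}
 \Lambda^{-1}(d/R)^{2-2\e}\le \tau R^{-2}a\le\Lambda\quad\text{in }Q^1 .
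\end{equation}
\begin{itemize}
\item[(i)] Every nonnegative subsolution $w$ in $Q^1$ satisfies
$$\sup_{Q^{1/2}}w^2+R^{-N}\iint_{Q^{1/2}}a|\nabla w|^2\le C\fint_{Q^1}w^2.$$
\item[(ii)] Every nonnegative solution $h$ in $Q^1$ satisfies $\inf_{Q^{1/4}}h\ge c\,h(y_R,t_0-\tau/2)$, where $y_R$ is the point corresponding to $Re_N/2$.
\end{itemize}
The constants depend on $a$ only through $\Lambda$.
\end{lem}
\begin{proof}
After flattening and scaling, $R=\tau=1$, and the coefficient is a symmetric matrix $A$ with $cx_N^{2-2\e}\le A\le C$.

(i) Let $p\geq2$ and let $0\le\zeta\le1$ be a cutoff vanishing near the bottom of $Q^1$ and near the part of the lateral boundary in $\{x_N>0\}$. Testing with $\zeta^2w^{p-1}$, after the usual truncation, shows that $v=\zeta w^{p/2}$ satisfies
$$
 \sup_t\int v^2+\iint A\nabla v\cdot\nabla v\le C\iint(|\nabla\zeta|^2+|\partial_t\zeta|)w^p .
$$
The case $p=2$ is the gradient estimate. By Lemma \ref{L:V}(ii) and H\"older's inequality, the left side controls $\|v\|_{L^{2\chi}}^2$, where $\chi=2-2/q>1$. Moser's iteration over $p=2\chi^k$ gives the supremum estimate.

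(ii) Fix $\delta>0$. Harnack's inequality in $\{x_N>\delta/2\}$ gives
$$h\ge k:=c_\delta\,h(y_R,t_0-\tau/2)\quad\text{in }Q^{1/2}\cap\{x_N\ge\delta\}.$$
The subsolution $(k-h)_+$ is at most $k$ and, within $Q^{1/2}$, is supported in $\{x_N\le\delta\}$. By (i), applied to $Q^{1/2}$, it is at most $C\delta^{1/2}k$ in $Q^{1/4}$. Choose $\delta$ with $C\delta^{1/2}\le1/2$.
\end{proof}

The next lemma has a parameter $m\in[0,1]$, which will be the size of the jump. Put
$$
 \tau(R)=R^2+m^2R^{2\e},\qquad Q_R=K_R(y)\times(t_0-\tau(R),t_0),\qquad\lambda_0=4^{-1/\e}.
$$
Let $u$ solve \eqref{lin} with $u_0\in Z^\gamma$, and suppose that $a$ has been extended to $t<0$. In this lemma we set $F=0$ and $u=u_0(y)$, the trace from $\Omega_i$, for $t<0$. Define
\begin{gather*}
 E(u,R)^2=\inf_{k\in\R}\fint_{Q_R}|u-k|^2,\qquad D(R)^2=R^{-N}\iint_{Q_R}a|\nabla u|^2,\\
 S(R)^2=R^{-N}\iint_{Q_R}|F|^2/a+\chi_{\{t_0<\tau(R)\}}\sup_{K_R(y)}|u_0-u_0(y)|^2 .
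\end{gather*}

\begin{lem}\label{L:Campanato}
There is $\gamma_0(\Lambda)\in(0,1-\e)$ with the following property. Let $\gamma\le\gamma_0$ and $R_1\le R_0$. Suppose that, for all $R\le R_1$, \eqref{match} holds with $\tau=\tau(R)$ and $S(R)\le M(R/R_1)^\gamma$. Then
$$
 E(u,R)+D(\lambda_0R)\le C\bigl(E(u,R_1)+M\bigr)(R/R_1)^\gamma,\qquad R\le R_1 .
$$
Neither $\gamma_0$ nor $C$ depends on $m$.
\end{lem}
\begin{proof}
Since $\tau(\lambda R)\le\lambda^{2\e}\tau(R)$ for $\lambda\le1$, the cylinder $Q_{\lambda_0R}$ lies in the set $Q^{1/4}$ associated with $Q^1=Q_R$. Let $h$ be a solution in $Q_R$. Lemma \ref{L:Harnack}(i) gives $\osc_{Q_{\lambda_0R}}h\le CE(h,R)$. Part (ii), applied to $h-\inf h$ and $\sup h-h$, gives $\osc_{Q_{\lambda_0r}}h\le(1-c)\osc_{Q_r}h$ for $r\le\lambda_0R$. Hence, for some $\gamma_1>0$,
$$
 \osc_{Q_{\lambda R}}h\le C\lambda^{\gamma_1}E(h,R),\qquad\lambda\le\lambda_0 .
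$$
Let $v$ solve the analogue of \eqref{lin} in $Q_R\cap\{t>0\}$, with source $F$ and natural boundary conditions on all of $\partial K_R(y)$. Its initial value is $u_0-u_0(y)$ if $t_0<\tau(R)$, and $0$ otherwise. Set $v=0$ for $t<0$. As in \eqref{energy},
$$
 \sup_t\int_{K_R(y)}v^2+\iint_{Q_R}a|\nabla v|^2\le CR^NS(R)^2 .
$$
The function $h=u-v$ has no jump at $t=0$ and is a solution in $Q_R$. Therefore
\begin{align*}
 E(u,\lambda R)&\le C\lambda^{\gamma_1}E(u,R)+C\lambda^{-N/2}S(R),\\
 D(\lambda_0R)&\le C\bigl(E(u,R)+S(R)\bigr).
\end{align*}
Take $\gamma_0=\frac12\min\{\gamma_1,1-\e\}$ and fix $\lambda$ with $C\lambda^{\gamma_1}\le\lambda^{\gamma_0}/2$. The numbers $e_k=\lambda^{-k\gamma}E(u,\lambda^kR_1)$ satisfy $e_{k+1}\le e_k/2+CM$, and the claim follows.
\end{proof}

Let $\cA_\Lambda$ be the set of functions $a$ on $\Omega$ with $a\ge\Lambda^{-1}d^{2-2\e}$ and $|a|_{2-2\e}\le\Lambda$. For $T\le1$ define
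$$
 \cN(f)^2=\sup R^{-N-2\gamma}\int_I\int_{B(y,R)}|f|^2,
$$
the supremum being over $y\in\Gamma$, $R>0$ and intervals $I\subset(0,T)$ with $|I|\le R^{2\e}$. It dominates a multiple of $\|f\|_{L^2}^2$. Set
\begin{align*}
 \|u\|_\bE&=\sup_t\|u(t)\|_{X^\gamma}+\cN(d^{1-\e}\nabla u),\\
 \|F\|_\bF&=\sup_t|F(t)|_{1+\gamma-2\e}+\cN(d^{\e-1}F).
\end{align*}

\begin{prop}\label{P:linear}
Suppose that $a(t)\in\cA_\Lambda$ for all $t$. After a decrease of $\gamma_0(\Lambda)$, the following hold for $\gamma\le\gamma_0$ and $u_0\in X^\gamma$, with $C$ independent of $T$.
\begin{itemize}
\item[(i)] If $T\le1$, the solution of \eqref{lin} satisfies $\|u\|_\bE\le C(\|u_0\|_{X^\gamma}+\|F\|_\bF)$.
\item[(ii)] If $F=0$ and $1\le t\le T$, then $\|u(t)\|_{X^\gamma}\le C\|u(t-1)\|_2$.
\end{itemize}
\end{prop}
\begin{proof}
Put $a=d^{2-2\e}$ for $t<0$ and take $m=1$. Then \eqref{match} holds, with a constant depending only on $\Lambda$, for all $y$, $t_0$ and $R\le R_0$.

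(i) Let $M=\|u_0\|_{X^\gamma}+\|F\|_\bF$. By \eqref{energy}, $\sup_t\|u\|_2+\|d^{1-\e}\nabla u\|_{L^2}\le CM$. Also $S(R)\le CMR^\gamma$. Lemma \ref{L:Campanato} yields $E(u,R)+D(R)\le CMR^\gamma$ for $R\le R_0$. For small $R$, each set $B(y,R)\times I$ is covered, up to a null set, by at most $n$ cylinders $Q_{CR}$. Hence $\cN(d^{1-\e}\nabla u)\le CM$.

Now apply \eqref{Schauder} with $\tau=r^{2\e}$. If $r$ is small, $\cP$ lies in a cylinder $Q_{Cr}$ of comparable measure, based at a nearest boundary point $y$. The two extensions of $u$ to $t<0$ differ by at most $CMr^\gamma$ on $\cP$. So the first term in \eqref{Schauder} is at most $CMr^\gamma$. If $r$ is not small, the same bound follows from the $L^2$ estimate. The second term is at most $CMr^{2\e-1}r^{1+\gamma-2\e}=CMr^\gamma$. Thus $|\nabla u(t_0)|_{\gamma-1}\le CM$, which together with the $L^2$ estimate also bounds $\|u(t_0)\|_\infty$.

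(ii) All cylinders used above have length at most $1$. So $S=0$, and the argument works with $M=\|u(t-1)\|_2$.
\end{proof}

\section{\bf Local Wellposedness for Piecewise Smooth Data}

We first examine how the diffusivity depends on $u$.

\begin{lem}\label{L:potential}
Let $\beta\in(0,1)\setminus\{\e\}$ and $|f|\le d^{-\beta}$. Then $|G*f|_{\min\{0,\e-\beta\}}\le C$. For $g\in L^\infty(\cH)$,
$$
 |G*(g\cH)|_{\e-1}\le C\sup|g| .
$$
If $N=1$ or $g\geq0$, then moreover, pointwise in $\Omega$,
\begin{equation}\label{lower}
 |G*(g\cH)|\ge c\,d^{\e-1}\inf|g|-C\sup|g| .
\end{equation}
\end{lem}
\begin{proof}
Let $\varrho=f\,dx$, or let $\varrho=g\cH$ with $|g|\le1$ and $\beta=1$. By \eqref{geom}, $|\varrho|(B(x,r))\le Cr^{N-\beta}$ for all balls. Fix $x$, put $r=d(x)$, and split $\varrho=\varrho_1+\varrho_2$, where $\varrho_1$ is the restriction to $B(x,3r/4)$. The density of $\varrho_1$ is at most $Cr^{-\beta}$, and $\|G(\cdot+h)-G\|_1\le C|h|^\e$. Hence $\langle G*\varrho_1\rangle(x)\le Cr^{\e-\beta}$. Summation over dyadic annuli gives, on $B_x$,
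$$
 |G*\varrho_2|+r|\nabla G*\varrho_2|\le C\sum_{k\ge0,\ 2^kr\le C}(2^kr)^{\e-\beta}\le Cr^{\min\{0,\e-\beta\}} .
$$
For \eqref{lower}, use $G(z)\ge c|z|^{\e-N}-C$. If $g\geq0$, the part of $\Gamma$ within distance $r$ of a nearest point to $x$ contributes at least $cr^{\e-1}\inf g$, by \eqref{geom}. If $N=1$, all points of $\Gamma$ other than a nearest one contribute $O(\sup|g|)$.
\end{proof}

\begin{lem}\label{L:alpha}
\begin{itemize}
\item[(i)] $|W(u)-W(v)|_{\e-1}\le C\|u-v\|_{Z^\gamma}$.
\item[(ii)] On the set $\{\|u\|_{Z^\gamma}\le M,\ j(u)\ge1/M\}$, the map $\alpha$ takes values in some $\cA_\Lambda$ and is Lipschitz from $\|\cdot\|_{Z^\gamma}$ to $|\cdot|_{2-2\e}$.
\item[(iii)] If $u_*$ is admissible, there is $\Lambda$ such that every small $\gamma$ admits $\rho>0$ with
$$
 \|v-u_*\|_{Z^{\gamma/2}}\le\rho\quad\Longrightarrow\quad j(v)\ge j(u_*)/2\ \text{ and }\ \alpha(v)\in\cA_\Lambda .
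$$
\end{itemize}
\end{lem}
\begin{proof}
We have $W(u)=G*f+G*(g\cH)$, where $(f,g)=(u',[u]\nu)$ if $N=1$ and $(f,g)=(|\nabla u|,|[u]|)$ otherwise. So (i) follows from Lemma \ref{L:potential} with $\beta=1-\gamma$.

For (ii), consider $b=d^{2-2\e}/\alpha(u)=d^{2-2\e}+(d^{1-\e}W(u))^2$. By (i), $|b|_0\le C(M)$. By Lemma \ref{L:potential}, $d^{1-\e}|W(u)|\ge c/M-CMd^\gamma$. Hence $b\ge c(M)$, near $\Gamma$ because of its second term and elsewhere because of its first. This gives $\alpha(u)\in\cA_\Lambda$. The Lipschitz bound follows from (i) and
$$
 \alpha(u)-\alpha(v)=\alpha(u)\alpha(v)\bigl(W(v)-W(u)\bigr)\bigl(W(v)+W(u)\bigr).
$$
For (iii), choose $\Lambda$ with $\alpha(u_*)\in\cA_{\Lambda/2}$, and use the continuity of $j$ and $\alpha$ on $Z^{\gamma/2}$.
\end{proof}

Fix an admissible $u_*$. Choose $\Lambda$ as in (iii), then any sufficiently small $\gamma\le\gamma_0(\Lambda)$ with $u_*\in X^\gamma$, and then $\rho$. Write $Z=Z^{\gamma/2}$, and let $\cB$ be the closed ball of radius $\rho$ about $u_*$ in $C([0,T];Z)$. For $v\in\cB$, let $\Psi(v)$ be the solution of \eqref{lin} with $a=\alpha(v)$ and $F=0$.

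\begin{prop}\label{P:fixed}
There is a neighborhood $U$ of $u_*$ in $X^\gamma$ such that, for all small $T$ and all $u_0\in U$, the map $\Psi$ is a contraction of $\cB$. Its fixed point depends Lipschitz continuously on $u_0\in U$ in the norm $\|\cdot\|_\bE$.
\end{prop}
\begin{proof}
Take $U$ bounded and such that $\|u_0-u_*\|_Z\le\rho/2$ on $U$. Let $u=\Psi(v)$. We claim that, uniformly in $v\in\cB$ and $u_0\in U$,
\begin{equation}\label{two}
 \|u\|_\bE\le M,\qquad \sup_t\|u(t)-u_0\|_2+\|d^{1-\e}\nabla u\|_{L^2}\le\omega(T),
\end{equation}
where $M$ is independent of $T\le1$ and $\omega(T)\to0$ as $T\to0$. The first bound is Proposition \ref{P:linear}. For smooth $\phi$, the function $u-\phi$ solves \eqref{lin} with $F=a\nabla\phi$. By \eqref{energy}, the left side of the second bound is at most $C\|u_0-\phi\|_2+C\sqrt T\|\nabla\phi\|_2$. Since $U$ is precompact in $L^2$, the claim follows.

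By \eqref{Ehrling}, $u\in C([0,T];Z)$ and $\|u(t)-u_0\|_Z\le2\eta M+C_\eta\omega(T)$. Choosing first $\eta$ and then $T$ small, we obtain $u\in\cB$.

Let $u^1,u^2$ correspond to $v^1,v^2\in\cB$ and to data $u_0^1,u_0^2\in U$. Then $z=u^1-u^2$ solves \eqref{lin} with $a=\alpha(v^1)$ and $F=(\alpha(v^1)-\alpha(v^2))\nabla u^2$. Put $\Delta=\sup_t\|v^1-v^2\|_Z$. Lemma \ref{L:alpha}(ii) and \eqref{two} give $\|F\|_\bF\le CM\Delta$ and $\|d^{\e-1}F\|_{L^2}\le C\omega(T)\Delta$. Hence
$$
 \|z\|_\bE\le C\|z(0)\|_{X^\gamma}+CM\Delta,\qquad \sup_t\|z\|_2\le\|z(0)\|_2+C\omega(T)\Delta .
$$
Another use of \eqref{Ehrling} gives $\sup_t\|z\|_Z\le\Delta/2+C\|z(0)\|_{X^\gamma}$ for small $T$. Both assertions follow.
\end{proof}

This leads to the first main result.

\begin{theorem}\label{T:local}
Let $N\ge1$, $\e\in(0,1)$, and let $u_0$ be admissible. Then \eqref{PDE} has a unique maximal insulated solution with edge set $\Gamma$, defined on an interval $[0,T^*)$ with $T^*>0$. It has the following properties.
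\begin{itemize}
\item[(i)] On each compact subinterval, $u$ is bounded in $X^\gamma$ and continuous in $Z^{\gamma/2}$ for all small $\gamma$. It satisfies the energy equality, $Pu(t)=Pu_0$, and the maximum principle on each $\Omega_i$.
\item[(ii)] For every small $\gamma$ there is $T>0$ such that the solution map is Lipschitz from a neighborhood of $u_0$ in $X^\gamma$ to $L^\infty(0,T;X^\gamma)$.
\item[(iii)] If $T^*<\infty$, then either $\inf_{t<T^*}j(u(t))=0$, or $\sup_{t<T^*}\|u(t)\|_{Z^\gamma}=\infty$ for every $\gamma$.
\end{itemize}
\end{theorem}
\begin{proof}
Proposition \ref{P:fixed} with $u_*=u_0$ gives local existence and (ii). Let $u$ be any insulated solution with edge set $\Gamma$ on a compact interval. By Lemma \ref{L:alpha}(ii), $\alpha(u)$ takes values in some $\cA_{\Lambda'}$. By Lemma \ref{L:V}(i), $u$ solves \eqref{lin} with $a=\alpha(u)$ and $F=0$. Proposition \ref{P:linear} now gives (i), and in particular $u(t)$ is admissible for every $t$.

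By (i), two solutions with the same datum lie in $\cB$ for a common small $\gamma$ and a short time. Both are fixed points of $\Psi$, so they agree for that time. Restarting proves uniqueness and produces the maximal solution.

If $T^*<\infty$ and both alternatives in (iii) fail, then $\alpha(u)$ stays in some $\cA_{\Lambda'}$ on $[0,T^*)$. By Proposition \ref{P:linear}, $u$ extends to $T^*$ with an admissible value. It can then be continued, a contradiction.
\end{proof}

\section{\bf Global Existence and Stability}

\begin{lem}\label{L:decay}
If $a(t)\in\cA_\Lambda$, $\gamma\le\gamma_0(\Lambda)$ and $F=0$, the solution of \eqref{lin} satisfies
\begin{equation}\label{decay}
 \|u(t)-Pu_0\|_{X^\gamma}\le Ce^{-\kappa t}\|u_0-Pu_0\|_{X^\gamma},
\end{equation}
with $C,\kappa>0$ independent of $T$.
\end{lem}
\begin{proof}
The function $w=u-Pu_0$ solves the same equation, and $Pw=0$. The energy equality and Lemma \ref{L:V}(iii) give $\|w(t)\|_2\le e^{-\kappa t}\|w(0)\|_2$. Use Proposition \ref{P:linear}(i) for $t\le1$ and (ii) for $t\ge1$.
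\end{proof}

\begin{theorem}\label{T:global}
Let $N\ge1$ and $\e\in(0,1)$. Let $H$ be constant on each $\Omega_i$, with $j(H)>0$. For every small $\gamma$ and every $M>0$ there is $\delta>0$ such that the following holds. If
$$
 \|u_0-H\|_{X^\gamma}\le M\quad\text{and}\quad\|u_0-H\|_2\le\delta,
$$
then $u_0$ is admissible and $T^*=\infty$. The solution converges to the piecewise constant function $Pu_0$ according to \eqref{decay}, with $C$ and $\kappa$ independent of $u_0$ and $M$.
\end{theorem}
\begin{proof}
Take $\Lambda$ from Lemma \ref{L:alpha}(iii) with $u_*=H$, then a small $\gamma\le\gamma_0(2\Lambda)$, and then $\rho$. By \eqref{Ehrling}, $\|u_0-H\|_{Z^{\gamma/2}}\le\rho$ for small $\delta$, so $u_0$ is admissible.

Let $T_1\le T^*$ be the supremum of the times up to which $\alpha(u)\in\cA_{2\Lambda}$. On $[0,T_1)$, estimate \eqref{decay} holds and gives $\|u(t)-H\|_{X^\gamma}\le CM$. Also $\|u(t)-H\|_2\le\delta$, since $u-H$ solves the linear equation. By \eqref{Ehrling}, $\|u(t)-H\|_{Z^{\gamma/2}}\le\rho$ if $\delta$ is small in terms of $M$ and $\rho$. Hence $\alpha(u)\in\cA_\Lambda$ and $j(u)\ge j(H)/2$ on $[0,T_1)$. As $t\mapsto\alpha(u(t))$ is continuous in $|\cdot|_{2-2\e}$, it follows that $T_1=T^*$. Theorem \ref{T:local}(iii) gives $T^*=\infty$.
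\end{proof}

\begin{remark}\label{R:GS}
Let $u_0=H+w_0$, where $0\le w_0\in C_c^\infty(\Omega_i)$ and $w_0\ne0$. Then $w=u-H$ is a nonnegative solution of the linear equation with constant positive integral. Harnack's inequality and Lemma \ref{L:Harnack}(ii) show that $w(t)>0$ on all of $\overline\Omega_i$ for $0<t<T^*$.

The solutions asserted in \cite[Thms.~3.14, 3.19]{GS} would satisfy, by \cite[Prop.~2.7]{GS},
$$|w|+d|\nabla w|\le Cd^\beta,\qquad \beta=-\vartheta-(N+2\e)/p,$$
in the notation used there. The hypotheses on $\vartheta$ and $p$ imply $\beta>\e$. Such a solution has edge set $\Gamma$, finite energy, and flux $O(d^{1-\e})$. It is therefore insulated and equals $u$, which contradicts $w>0$ on $\partial\Omega_i$. So those theorems fail for these data. Likewise, conservation of $\int u$ excludes the convergence to $H$ asserted in \cite[Thm.~4.6]{GS}. Theorems \ref{T:local} and \ref{T:global} provide correct replacements.
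\end{remark}

\section{\bf Uniqueness and Non-Uniqueness of Weak Solutions}

\subsection{Solutions with a given edge set}
The zero flux condition is automatic precisely when $d^{\e-1}\notin L^2$.

\begin{theorem}\label{T:threshold}
Let $N\ge1$ and let $u_0$ be admissible, for instance the characteristic function of $\Omega_1$ when $n=2$.
\begin{itemize}
\item[(i)] If $\e\le1/2$, every weak solution with edge set $\Gamma$ is insulated. It is therefore the solution of Theorem \ref{T:local}.
\item[(ii)] If $\e>1/2$, there are $T>0$ and distinct weak solutions $u^\beta$, $\beta\in[0,1]$, on $[0,T]$. All have edge set $\Gamma$ and satisfy the energy inequality.
\end{itemize}
\end{theorem}
\begin{proof}
(i) Let $\zeta_k$ equal $0$ for $d\le k^{-2}$, $1$ for $d\ge k^{-1}$, and $\log(k^2d)/\log k$ in between. Since $\alpha(u)\le Cd^{2-2\e}\le Cd$, \eqref{geom} gives $\int\alpha(u)|\nabla\zeta_k|^2\le C/\log k$. The function $\zeta_k\varphi\chi_{\Omega_i}$ is Lipschitz on $\T$ and may be used in \eqref{weak}. Let $k\to\infty$. The term containing $\nabla\zeta_k$ tends to zero by the Cauchy--Schwarz inequality.

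(ii) Choose $\Phi\in C^\infty(\T;\R^N)$ with $\int\Phi\cdot D^su_0>0$, and set
$$
 \ell(\varphi)=\int_\Omega(\Phi\cdot\nabla\varphi+\varphi\div\Phi).
$$
Since $\e>1/2$, $\ell\in V'$. For $\varphi\in Z^\gamma$ we have $\ell(\varphi)=-\int\Phi\cdot D^s\varphi$. In particular, $\ell$ vanishes on $C^\infty(\T)$.

Repeat Proposition \ref{P:fixed} with $u_*=u_0$, $\gamma\le2\e-1$, and with $\beta\ell(\varphi)$ on the right side of \eqref{lin}. Take $\rho$ so small that $\ell<0$ on the ball of radius $\rho$ about $u_0$ in $Z$. If $u$ solves this linear problem, then $u-\beta t\div\Phi$ solves \eqref{lin} with
$$F=\beta(t\,a\nabla\div\Phi-\Phi).$$
By \eqref{geom}, $\int_{B(y,R)}d^{2\e-2}\le CR^{N+2\e-2}$. Hence $\|F\|_\bF\le C$ and $\|d^{\e-1}F\|_{L^2}\le C\sqrt T$, so \eqref{two} holds uniformly in $\beta$. The source cancels in the equation for differences, and the rest of the proof is unchanged.

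The fixed points $u^\beta$ are weak solutions with edge set $\Gamma$. Testing with $u=u^\beta$ gives
$$
 \|u(t)\|_2^2+2\int_0^t\!\!\int\alpha(u)|\nabla u|^2=\|u_0\|_2^2+2\beta\int_0^t\ell(u).
$$
As $\ell(u)<0$, this proves the energy inequality and shows that $u^\beta$ determines $\beta$.
\end{proof}

For $N=1$ and $\e>1/2$, a jump can also disappear at once. This is a nonlinear counterpart of the regularizing flow of \cite{G16}, and it needs no structure of the datum.

\begin{prop}\label{P:BV}
Let $N=1$ and $\e>1/2$. Every $u_0\in BV(\T)$ admits a global weak solution that satisfies the energy inequality and belongs to $L^2_{\rm loc}([0,\infty);W^{1,r}(\T))$ for some $r>1$.
\end{prop}
\begin{proof}
Let $G_k$ and $u_{0,k}$ be mollifications of $G$ and $u_0$, and put $u_k=u_{0,k}$ for $t\le0$. On successive intervals of length $1/k$, solve the linear uniformly parabolic equation
$$
 \partial_tu_k=\partial_x(a_k\partial_xu_k),\qquad a_k=(1+W_k^2)^{-1},\quad W_k(t)=G_k*\partial_xu_k(t-1/k).
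$$
The derivative $v=\partial_xu_k$ solves $\partial_tv=\partial_x^2(a_kv)$. The maximum principle for the adjoint equation gives $\|v(t)\|_1\le|Du_0|(\T)$. Since $G\in L^q$ for some $q>2$, $a_k^{-1/2}$ is bounded in $L^\infty(L^q)$. By the energy equality and H\"older's inequality, $\partial_xu_k$ is bounded in $L^2(L^r)$, where $1/r=1/2+1/q$. Also $\partial_tu_k$ is bounded in $L^2(H^{-1})$.

A subsequence therefore converges to some $u$ in $C([0,T];L^2)$ for every $T$. Convolution with $G$ is compact from measures to $L^1$, so $W_k(t)\to W(u(t))$ in $L^1$ for each $t$. Thus $a_k\to\alpha(u)$ in every $L^p_{\rm loc}$, $p<\infty$, and $\sqrt{a_k}\,\partial_xu_k\rightharpoonup\sqrt{\alpha(u)}\,\partial_xu$ in $L^2$. This gives \eqref{weak} and the energy inequality.
\end{proof}

\subsection{Formation of new edges}
Now let $\e\in(0,1)$ and $N\ge1$ be arbitrary. Let $u_0\in C^2(\T)$, and suppose that $0$ is a regular value attained by $u_0$. Take as $\Omega_i$ the components of $\{u_0\ne0\}$. Then $\Gamma=\{u_0=0\}$ and $|u_0|\sim d$. In this subsection constants may depend on $u_0$, but never on $\delta$.

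Put $\sigma=\operatorname{sign}u_0$. For $\delta>0$, let $u=u^\delta$ be the solution of Theorem \ref{T:local} with datum $u_0+\delta\sigma$, and let $a=\alpha(u)$. Then $v=u-\delta\sigma$ solves \eqref{lin} with $F=0$ and datum $u_0$. By the maximum principle $\sigma v\ge0$. Denoting the two traces of $v$ by $v^\pm$, we have
\begin{equation}\label{jump}
 |[u]|=2\delta+|v^+|+|v^-| .
\end{equation}
Set $z=v-u_0$ and $\mu(t)=\delta+\sqrt t$. For $t<0$, put $a(t)=a(0)$ and $\mu(t)=\delta$.

\begin{lem}\label{L:jump}
There are $c_0\in(0,1]$ and $C_0\ge2$ with the following property. Let $t_0<T^*$ and $m=\mu(t_0)\le R_0$. Suppose that
\begin{equation}\label{crude}
 |W(u(t))|\le\|W(u_0)\|_\infty+1+(d/m)^{\e-1}\quad\text{for }0\le t\le t_0 .
\end{equation}
Then $c_0m\le|[u(t_0)]|\le C_0m$ on $\Gamma$, and
\begin{equation}\label{L2}
 \int_{B(x,r)}z(t)^2\le Cm^2(r+m)^N\quad\text{for all $x$, $r$ and }0\le t\le t_0 .
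\end{equation}
\end{lem}
\begin{proof}
By \eqref{crude}, $c\min\{1,d/m\}^{2-2\e}\le a\le1$. So \eqref{match} holds with a fixed constant whenever $m/2\le R\le m$ and $\tau=R^2$.

The function $z$ solves \eqref{lin} with $F=a\nabla u_0$ and $z(0)=0$. Test with $z\psi$, where $\psi=\exp(-|\cdot-x|/m)$. Using only $a\le1$, we get
$$
 \frac{d}{dt}\int z^2\psi\le Cm^{-2}\int z^2\psi+Cm^N .
$$
Since $t_0\le m^2$, Gronwall's inequality gives \eqref{L2} for $r\le m$. Larger balls follow by covering.

Let $y\in\partial\Omega_i$, and choose $k=Cm$ with $|u_0|\le k$ on $K_m(y)$. The function $(\sigma v-k)_+$, extended by zero to $t<0$, is a subsolution in $K_m(y)\times(t_0-m^2,t_0)$. Lemma \ref{L:Harnack}(i) and \eqref{L2} give $|v(y,t_0)|\le Cm$. With \eqref{jump}, this is the upper bound.

If $\sqrt{t_0}\le\delta$, then $|[u]|\ge2\delta\ge m$. Otherwise take $R=\sqrt{t_0}\in[m/2,m]$. On a ball of radius $\sim R$ about $y_R$ we have $a\sim1$ and $|u_0|\ge k'$, with $k'\sim R$. There $\min\{\sigma v,k'\}$, extended by $k'$ to $t<0$, is a nonnegative supersolution. Harnack's inequality for supersolutions gives $\sigma v(y_R,t_0/2)\ge cR$. Lemma \ref{L:Harnack}(ii) with $\tau=t_0$ then gives $|v(y,t_0)|\ge cR$.
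\end{proof}

\begin{lem}\label{L:uniform}
There are $\gamma$, $T$ and $M$ such that, for all small $\delta$, we have $T^*>T$ and
$$
 \|u(t)\|_{X^\gamma}\le M,\qquad c_0\mu(t)\le|[u(t)]|\le C_0\mu(t),\qquad0\le t\le T .
$$
\end{lem}
\begin{proof}
Write $W(u)=W(u_0)+J+W_1$, where $J$ is the potential of the jump part of $Du$. Then $W_1=G*f$ with $|f|\le|\nabla z|$. By Lemma \ref{L:potential}, $|W(u_0)|_0\le C$. Put $\omega=1+\mu d^{\e-1}$. For a constant $\eta\le1$ to be fixed, consider the bounds
\begin{equation}\label{boot}
 \tfrac12c_0\mu\le|[u]|\le2C_0\mu\ \text{ on }\Gamma,\qquad\langle W_1\rangle\le\eta\,\omega\ \text{ in }\Omega .
\end{equation}
Suppose that they hold on $[0,t_0]$, and let $m=\mu(t_0)$. We show that they improve by a factor $2$ at $t_0$ if $m$ is small.

(i) \emph{The jump.} By Lemma \ref{L:potential}, $|J|+|W_1|\le1+Cm^\e(d/m)^{\e-1}$. So \eqref{crude} holds for small $m$. Lemma \ref{L:jump} improves the first bound in \eqref{boot} and gives \eqref{L2}.

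(ii) \emph{The coefficient.} By \eqref{lower}, $|J|\ge c_1\mu d^{\e-1}-C$ for some $c_1>0$. Fix $\eta=\min\{1,c_1/2\}$. Then $1+W(u)^2\sim\omega^2$ and $\langle W(u)\rangle\le C\omega$. Hence
\begin{equation}\label{coef}
 a\sim\omega^{-2},\qquad\langle a\rangle\le C\omega^{-2}\qquad\text{for }t\le t_0 .
\end{equation}
Let $\tau(R)=R^2+m^2R^{2\e}$, $R\le R_0$ and $t_0-\tau(R)<t\le t_0$. Then
$$\mu(t)\le m\le\mu(t)+R+mR^\e,$$
and so $m\le2\mu(t)+2R$, because $R^\e\le1/2$. It follows that
\begin{equation}\label{scale}
 1+\mu(t)R^{\e-1}\sim1+mR^{\e-1}\sim\sqrt{\tau(R)}/R .
\end{equation}
By \eqref{coef} and \eqref{scale}, condition \eqref{match} holds with $\tau=\tau(R)$ for all $R\le R_0$, with a fixed $\Lambda$. Put $\gamma=\gamma_0(\Lambda)$.

(iii) \emph{The gradient.} Apply Lemma \ref{L:Campanato} to $v$ with $R_1=m$. We have $S(R)\le CR$, and $E(v,m)\le Cm$ by \eqref{L2}. Thus $E(v,R)\le Cm(R/m)^\gamma$ for $R\le m$.

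Let $x\in\Omega$ and $r=d(x)$. Suppose first that $r\le c_2m$, with $c_2$ small. By \eqref{coef} and \eqref{scale}, estimate \eqref{Schauder} applies to $v$ with $\tau=\tau(r)$. The cylinder $\cP$ lies in some $Q_{Cr}$ of comparable measure, and the terms due to $u_0$ are $O(r)$. Hence
$$\langle\nabla v(t_0)\rangle(x)\le C(m/r)^{1-\gamma}.$$
If $r>c_2m$, then $\omega\sim1$ near $x$. Estimate \eqref{Schauder} for $z$ with $\tau=r^2$, together with \eqref{L2}, gives $\langle\nabla z(t_0)\rangle(x)\le C$. These two bounds imply $\|u(t_0)\|_{X^\gamma}\le M$ for a fixed $M$.

If $r\ge4m$, interpolate between \eqref{L2} and the H\"older bound for $\nabla z$ on the ball of radius $s=\sqrt{mr}$ about $x$. This gives
$$|\nabla z(x,t_0)|\le C\bigl(m/s+(s/r)^\theta\bigr)\le C(m/r)^{\theta/2}.$$
Altogether,
$$
 |\nabla z(t_0)|\le C(m/d)^{1-\gamma}+C(m/d)^{\theta/2}\quad\text{in }\Omega .
$$

(iv) \emph{The remainder.} Split $f$ accordingly. Since $\theta/2<\e<1-\gamma$, Lemma \ref{L:potential} yields
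\begin{align*}
 \langle W_1(t_0)\rangle&\le Cm^{1-\gamma}d^{\e+\gamma-1}+Cm^{\theta/2}\\
 &=Cm^{\gamma\e/(1-\e)}\,(md^{\e-1})^{1-\gamma/(1-\e)}+Cm^{\theta/2} .
\end{align*}
For small $m$ this is at most $\eta\omega/2$.

At $t=0$ we have $|[u]|=2\mu$ and $W_1=0$. The quantities $|[u]|/\mu$ and $\langle W_1\rangle/\omega$ depend continuously on $t$ in the supremum norm. This follows from Theorem \ref{T:local}(i), Lemma \ref{L:potential} and $\omega\ge\delta d^{\e-1}$. So \eqref{boot} persists as long as $t<T^*$ and $\mu(t)$ stays below a fixed small number. Theorem \ref{T:local}(iii) shows that $T^*$ is not reached during that time.
\end{proof}

Letting $\delta\to0$ gives the last main result.

\begin{theorem}\label{T:nucleation}
Let $N\ge1$, $\e\in(0,1)$ and $u_0\in C^2(\T)$. Let $s$ be a regular value attained by $u_0$. Then \eqref{PDE} has a weak solution $u\in C([0,T];BV\cap L^\infty)$, for some $T>0$, which satisfies the energy equality and the maximum principle. For $0<t\le T$, the function $u(t)$ is $C^1$ off $\{u_0=s\}$, and
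$$
 |[u(t)]|\sim\sqrt t\quad\text{on }\{u_0=s\}.
$$
Consequently, every nonconstant $u_0\in C^\infty(\T)$ admits uncountably many weak solutions on a common time interval, all satisfying the energy equality and the maximum principle.
\end{theorem}
\begin{proof}
Subtracting a constant, we may assume $s=0$. By Lemma \ref{L:uniform}, the $u^\delta$ are bounded in $X^\gamma$ on $[0,T]$. Since $\alpha\le1$, the energy equality bounds $\partial_tu^\delta$ in $L^2(0,T;H^1(\T)')$. By the Arzel\`a--Ascoli theorem, a subsequence converges in $C([0,T];Z^{\gamma/2})$ to a function $u$, bounded in $X^\gamma$, with $u(0)=u_0$.

Then $\nabla u^\delta\to\nabla u$ in $L^1$, and $\alpha(u^\delta)\to\alpha(u)$ pointwise by Lemma \ref{L:alpha}(i). So \eqref{weak} passes to the limit, also for the test functions $\varphi\chi_{\Omega_i}$. The same holds for the maximum principle and the bounds on the jump. The energy is finite by Fatou's lemma. On $[t_1,T]$, $t_1>0$, the limit is an insulated solution with edge set $\Gamma$. It satisfies the energy equality there, and we let $t_1\to0$.

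By Sard's theorem, a nonconstant smooth $u_0$ attains uncountably many regular values. They give solutions with different jump sets at every positive time. Uncountably many of these exist on $[0,1/k]$ for some $k$.
\end{proof}

\begin{remark}
The data $u_0+\delta\operatorname{sign}(u_0-s)$ converge to $u_0$ in $BV\cap L^\infty$, while the limit of their solutions depends on $s$. So no solution map that is continuous on $BV\cap L^\infty$ can agree with Theorem \ref{T:local} for all partitions. The edge set has to be regarded as part of the data. Two questions are not settled here. One is whether the solutions of Theorem \ref{T:local} can develop singularities inside the $\Omega_i$. The other is whether, for $\e\le1/2$, a piecewise constant datum admits a weak solution that satisfies the energy inequality and in which an edge dissolves.
\end{remark}

\end{document}
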